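# Boundary singularities of quasilinear Hamilton–Jacobi equations in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all positive solutions of $-\Delta_pu+|\nabla u|^q=0$ in a bounded Lipschitz domain which vanish on the boundary except at one point, for every $1<p<\infty$ and $q>p-1$. We show that the $p$-Martin function $K$ with pole at that point is unique up to a factor. Solutions exist if and only if an explicit integral of $K$ converges, and they then form one family $u_k$, $0<k\le\infty$, with $u_k/K\to k$. In $C^2$ domains this removes the flatness assumption from the known classification and gives removability at the critical exponent. In $C^1$ domains, critical singularities need not be removable.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$, $q>p-1$, and let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain with $0\in\partial\Omega$. A *singular solution* of
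$$-\Delta_pu+|\nabla u|^q=0\qquad\text{in }\Omega\tag{1.1}$$
is a positive weak solution $u\in C^1(\Omega)\cap C(\overline\Omega\setminus\{0\})$ vanishing on $\partial\Omega\setminus\{0\}$. We address two questions.

**Q-1.** For which $\Omega$, $p$ and $q$ does a singular solution exist?

**Q-2.** In that case, what are all the singular solutions, and how do they blow up?

Set $\lambda=q+1-p$ and $\beta_q=(p-q)/\lambda$. There is a unique $\beta_*>0$ for which $\mathbb R^N_+$ carries a positive $p$-harmonic function $\Psi_*=|x|^{-\beta_*}\psi_*(x/|x|)$ vanishing on $\partial\mathbb R^N_+\setminus\{0\}$ [PV]. We normalize $\max\psi_*=1$. The equation $\beta_q=\beta_*$ defines the critical exponent $q_*=p-\beta_*/(\beta_*+1)$. The closest earlier results are the following.

**1.** For $p=2$ and $C^2$ domains, both questions were answered by Nguyen-Phuoc and Véron [NV]; see [MN] for more general absorption terms. The equation $\Delta u=u^q$ in Lipschitz domains is studied in [MV].

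**2.** For $1<p\le N$ and $C^2$ domains, Bidaut-Véron, Garcia-Huidobro and Véron [BGV2] construct and classify the singular solutions when $q<q_*$, provided that $\partial\Omega$ is flat near $0$ or $p=N$. They prove removability for $q_*<q<p$. Their proofs for $q=q_*$ require that $\Omega$ lie locally in a half-space, or that $p=N$.

**3.** Lewis and Nyström [LN1] prove the boundary Harnack principle for $p$-harmonic functions in Lipschitz domains. They obtain uniqueness of the $p$-Martin function when the domain is convex, $C^1$, or sufficiently flat at the pole. Separable solutions in Lipschitz cones are treated in [GV]. The recent preprint [H], which we do not use, extends the boundary Harnack principle to uniform domains.

Our first result involves no flatness. To our knowledge it is new for general Lipschitz domains when $p\ne2$ and $N\ge 3$.

**Theorem A.** *There is a positive $p$-harmonic function $K$ in $\Omega$, continuous in $\overline\Omega\setminus\{0\}$ and vanishing on $\partial\Omega\setminus\{0\}$. It is unique up to a constant factor.*

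Choose coordinates in which $\Omega$ coincides near $0$ with
$$D=\{x_N>\varphi(x')\},\qquad \varphi\ \text{ $\ell$-Lipschitz on }\mathbb R^{N-1},\quad\varphi(0)=0 .$$
For any function $u$ we write $\bar u(r)=u(re_N)$. For small $r$ put
$$I(r)=\int_0^r s^{p-q-1}\,\bar K(s)^{q+1-p}\,ds .$$

**Theorem B.** *Equation (1.1) has a singular solution if and only if $I(r)<\infty$ for small $r$. This never happens when $q\ge p$.*

**Theorem C.** *Assume that $I(r)<\infty$. For each $k\in(0,\infty]$ there is exactly one singular solution $u_k$ with*
$$\lim_{x\to0}\frac{u_k(x)}{K(x)}=k,$$
*and there are no other singular solutions. The map $k\mapsto u_k$ is increasing, and $u_k\to u_\infty$ as $k\to\infty$. There are $C,r_*>0$, independent of $k$, such that*
$$C^{-1}\le \frac{u_k(x)}{K(x)}\big(k^{-\lambda}+I(|x|)\big)^{1/\lambda}\le C\qquad\text{in }\Omega\cap B_{r_*}.\tag{1.2}$$

The criterion becomes explicit under a Dini condition at the single point $0$. This condition holds in every $C^2$ or $C^{1,\alpha}$ domain, with $e_N$ the inner normal.

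**Theorem D.** *Assume that $|\varphi(x')|\le|x'|\vartheta(|x'|)$ near $0$, with $\vartheta$ nondecreasing and $\int_0\vartheta(s)\,ds/s<\infty$.*

*(i) If $q\ge q_*$, there is no singular solution.*

*(ii) If $q<q_*$, Theorem C applies. For a suitable normalization of $K$,*
$$|x|^{\beta_*}u_k(x)\to k\psi_*(\sigma)\quad(k<\infty),\qquad |x|^{\beta_q}u_\infty(x)\to\omega_*(\sigma)$$
*as $x\to0$ and $x/|x|\to\sigma\in S^{N-1}_+$. Here $|x|^{-\beta_q}\omega_*(x/|x|)$ is a positive solution of (1.1) in $\mathbb R^N_+$, independent of $\Omega$, which vanishes on $\partial\mathbb R^N_+\setminus\{0\}$.*

Part (i) is false in $C^1$ domains.

**Theorem E.** *If $\varphi(x')=-|x'|/\ln\ln(1/|x'|)$ near $0$, then singular solutions exist for $q=q_*$.*

The main difficulty is that $K$ may have critical points at every scale, and the linearized equation degenerates there. We replace linearization by a comparison principle whose error is linear in the perturbation (Lemma 2.1). Its proof uses Caffarelli's suprema over balls of variable radius [C], applied to the $p$-Laplacian in [LN2], and an argument of Barles and Busca [BB] for degenerate contact points. Lemma 2.5 is in the spirit of [DSS]. Connectedness of the noncritical set was used for strong comparison, for other equations, in [DS]. Near the boundary we rely on a gradient estimate of [LN1]; we make no claim for domains rougher than Lipschitz.

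Constants $c,C$ depend on $N,p,q,\Omega$ and on the parameters indicated. We write $f\approx g$ for $cg\le f\le Cg$.

## 2. A priori estimates

Unless otherwise stated $q<p$, so that $0<\lambda<1$. For Theorem A we fix any such $q$.

### 2.1 A comparison principle with linear error

For $a\ge0$, let $(E_a)$ denote the equation $\Delta_pu=a|\nabla u|^q$. Put
$$\mathcal A(\xi)=\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad \mathcal Nu=\operatorname{tr}\big(\mathcal A(\nabla u)D^2u\big),\qquad Z_u=\{\nabla u=0\}.$$
The eigenvalues of $\mathcal A$ are at least $c_p=\min\{1,p-1\}$. If $F'>0$, then
$$\mathcal N(F(u))=F'(u)\,\mathcal Nu+(p-1)F''(u)|\nabla u|^2.\tag{2.1}$$

A function $u$ is *regular* if it is $C^1$, and $C^2$ outside $Z_u$. Solutions of $(E_a)$ are regular and satisfy $\mathcal Nu=a|\nabla u|^{1+\lambda}$ outside $Z_u$.

A continuous function $v$ is an *$a$-supersolution* if $\mathcal N\phi(x)\le a|\nabla\phi(x)|^{1+\lambda}$ whenever $\phi$ is $C^2$ near $x$, $\nabla\phi(x)\neq0$, and $v-\phi$ has a local minimum at $x$. Solutions of $(E_b)$ with $b\le a$ are examples. For solutions and supersolutions,
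$$u\mapsto u(r\,\cdot)/m\quad\text{changes the coefficient $a$ into }\ a\,r^{1-\lambda}m^{\lambda}.\tag{2.2}$$

**Lemma 2.1.** *Given $a_0,R,L>0$, there is $C_0$ with the following property. Let $G\subset B_R$ be open, let $0\le a\le a_0$, and let $v\in C(\overline G)$ be an $a$-supersolution in $G$. Let $w$ be regular in the $\tau$-neighbourhood of $G$, and assume that there*
$$|\nabla w|\le L,\qquad \mathcal Nw\ge a|\nabla w|^{1+\lambda}-\epsilon|\nabla w|\quad\text{outside }Z_w .$$
*If $0\le C_0\epsilon\le\min\{1,\tau\}$, then*
$$\max_{\overline G}(w-v)\le\max_{\partial G}(w-v)+C_0\epsilon .$$

*Proof.* The usual Hopf barrier on an annulus has nonvanishing gradient, which can be made arbitrarily small. Hence $w$ satisfies the strong maximum principle and Hopf's lemma, and $v$ satisfies the strong minimum principle.

Let $\rho(x)=t(1+se^{\gamma x_1})$, where $\gamma\ge1$ and $0<s\le e^{-\gamma R}$ will be fixed below and $0<t<\min\{\tau/2,1/(2\gamma)\}$. Then $t\le\rho\le2t$ and $|\nabla\rho|\le\frac12$ in $\overline{B_R}$. Let
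$$\Theta=\max\{w(y)-v(x):x\in\overline G,\ |y-x|\le\rho(x)\}$$
be attained at $(x_0,y_0)$. We claim that, when $t>3e^{\gamma R}\epsilon/s$,
$$\Theta\le\max_{\partial G}(w-v)+2Lt.\tag{2.3}$$
The lemma follows by letting $t$ decrease to $3e^{\gamma R}\epsilon/s$. The claim is clear if $x_0\in\partial G$, so assume $x_0\in G$.

*Step 1: $w$ is constant on $B_{\rho(x_0)}(x_0)$.* Then $x_0$ belongs to the closed set $S=\{x\in\overline G:w(x)-v(x)=\Theta\}$. At each point of $S\cap G$, $w$ has a local maximum and $v$ a local minimum, so both are constant nearby. Thus $S$ contains a component of $G$ and meets $\partial G$. This gives (2.3).

*Step 2: the other case is impossible.* If $w$ is not constant on this ball, then $y_0=x_0+\rho(x_0)\nu$ with $|\nu|=1$, and Hopf's lemma gives $\nabla w(y_0)=g\nu$ with $g>0$.

Evaluating $\rho$ and its derivatives at $x_0$, put $\mu=|\nu+\nabla\rho|$. Choose a rotation $O$ with $\mu O^{T}\nu=\nu+\nabla\rho$ and $|O-\mathrm{Id}|\le C|\nabla\rho|$. The matrix
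$$T=\rho^{-1}(\mu O-\mathrm{Id}-\nu\otimes\nabla\rho)$$
satisfies $T^{T}\nu=0$ and $|T|\le C|\nabla\rho|/\rho$. For $x$ near $x_0$ define
$$Y(x)=x+\rho(x)\frac{\nu+T(x-x_0)}{|\nu+T(x-x_0)|},\qquad\phi=w\circ Y .$$
Then $v-\phi$ has a local minimum at $x_0$. At that point $DY=\mu O$ and $D^2(\nu\cdot Y)=D^2\rho-\rho T^{T}T$. Therefore
$$\nabla\phi=\mu g\,O^{T}\nu\neq0,\qquad D^2\phi=\mu^2O^{T}D^2w(y_0)O+g(D^2\rho-\rho T^{T}T).$$
Since $\mathcal A(\nabla\phi)=O^{T}\mathcal A(\nu)O$,
$$\mathcal N\phi\ge\mu^2\mathcal Nw(y_0)+g\big(c_p\gamma|\nabla\rho|-C|\nabla\rho|^2/\rho\big).$$
Using $|\mu-1|\le|\nabla\rho|$ and $|\nabla\rho|/\rho\le s\gamma e^{\gamma R}$, we obtain
$$\mathcal N\phi-a|\nabla\phi|^{1+\lambda}\ge g\Big[|\nabla\rho|\big(c_p\gamma-Cs\gamma e^{\gamma R}-Ca_0L^\lambda\big)-3\epsilon\Big].$$
Fix $\gamma$ large and then $s$ small, so that the inner parenthesis is at least $1$. As $|\nabla\rho|\ge tse^{-\gamma R}>3\epsilon$, the right-hand side is positive. This contradicts the definition of a supersolution. ∎

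Taking $\epsilon=0$ and $G=\{u>v+\eta\}$ gives the *comparison principle*: in a bounded open set, a solution $u$ of $(E_b)$ lies below an $a$-supersolution $v$ with $a\le b$, provided it does so on the boundary. In particular, a nonnegative multiple of a $p$-harmonic function, or a multiple $mu$ with $m\geq1$ of a solution of (1.1), is a $1$-supersolution and can serve as an upper barrier.

### 2.2 Boundary a priori estimates

For $a\in\{0,1\}$, let $\mathcal S_a$ be the set of positive solutions of $(E_a)$ in $\Omega$ which are continuous in $\overline\Omega\setminus\{0\}$ and vanish on $\partial\Omega\setminus\{0\}$. Extended by zero, they are $p$-subharmonic in $\mathbb R^N\setminus\{0\}$. Put $m_u(r)=\max_{\partial B_r}u$.

**Lemma 2.2.** *Let $q>p-1$ be arbitrary. There are $r_1,\alpha>0$ such that, for $u\in\mathcal S_a$, the function $m_u$ is decreasing on $(0,r_1]$ and $m_u(r/2)\ge2^\alpha m_u(r)$ there. If $a=1$, $\beta>0$ and $\beta\ge\beta_q$, then $u\le C_\beta|x|^{-\beta}$.*

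*Proof.* Monotonicity follows from the strong maximum principle. The function $m_u(r/2)-u$ is nonnegative and $p$-superharmonic outside $\overline B_{r/2}$. It equals $m_u(r/2)$ on a fixed proportion of $B_{5r/4}\setminus B_{3r/4}$. By the weak Harnack inequality [Tr], it is at least $c\,m_u(r/2)$ on $\partial B_r$.

For the last assertion, note that $(\beta+1)\lambda\ge1$. For large $C_\beta$, the function $U=C_\beta(|x|-s)^{-\beta}$ satisfies $\mathcal NU<|\nabla U|^{1+\lambda}$ in $\Omega\setminus\overline B_s$. So $u-U$ has no positive maximum there, and we let $s\to0$. ∎

From now on $D$ may be the epigraph of any $\ell$-Lipschitz function vanishing at $0$, and $d(x)=\operatorname{dist}(x,\partial D)$. We use the following result.

**Gradient estimate** [LN1, Lemma 4.28]. *If $h$ is positive and $p$-harmonic in $D$ and vanishes continuously on all of $\partial D$, then $|\nabla h|\ge c_*h/d$ in $D$, with $c_*=c_*(N,p,\ell)>0$.*

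The cited lemma gives this inequality in $D\cap B_{r/C}$ for functions defined in $D\cap B_r$; here $r$ is arbitrary.

**Lemma 2.3.** *After decreasing $r_1$ and $\alpha$, there are $\Lambda\ge1$ and $\delta_0\in(0,1)$ such that every $u\in\mathcal S_a$ satisfies, for $0<s\le r<r_1$ and $x\in D\cap B_{r_1}$,*
$$c\Big(\frac rs\Big)^\alpha\le\frac{\bar u(s)}{\bar u(r)}\le C\Big(\frac rs\Big)^\Lambda,\qquad a\,r^{1-\lambda}\bar u(r)^\lambda\le C,\tag{2.4}$$
$$c\Big(\frac d{|x|}\Big)^\Lambda\le\frac{u(x)}{\bar u(|x|)}\le C\Big(\frac d{|x|}\Big)^\alpha,\qquad|\nabla u|\le C\frac ud,\tag{2.5}$$
$$|\nabla u|\ge c\,\frac ud\quad\text{and}\quad|D^2u|\le C\frac u{d^2}\qquad\text{if }d(x)<\delta_0|x|.\tag{2.6}$$

*Proof. Step 1: interior estimates.* By [BGV1, Proposition 2.1], $a|\nabla u|^\lambda\le C/d$. (If $p>N$, add dummy variables.) Hence $\Delta_pu=b(x)|\nabla u|^{p-1}$ with $0\le b\le C/d$. Harnack's inequality [Tr] and the $C^{1,\alpha}$ estimates [To] therefore hold in scale-invariant form in the balls $B_{d(x)/2}(x)$. This gives $|\nabla u|\le Cu/d$ and, along Harnack chains, the two bounds involving $\Lambda$.

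*Step 2: the Carleson estimate.* Since $u$ is $p$-subharmonic, its supremum over $B_s(z)$ decays like a power of $s$ at each $z\in\partial\Omega\setminus\{0\}$. This decay and Harnack's inequality are all that is used in the classical proof [CFMS] of
$$\sup_{B_s(z)}u\le Cu(z+se_N),\qquad s\le c|z|.$$
We obtain the upper bound for $u$ in (2.5), and $m_u\approx\bar u$. Lemma 2.2 then completes (2.4).

*Step 3: nondegeneracy.* Suppose that $u_j\in\mathcal S_a$, $d_j=d(x_j)=o(|x_j|)$ and $|\nabla u_j(x_j)|<c_*u_j(x_j)/(2d_j)$. Let $z_j$ be a boundary point nearest to $x_j$. By (2.2), (2.4) and (2.5), the function $u_j(z_j+d_j\,\cdot)/u_j(x_j)$ solves an equation whose coefficient is $O((d_j/|x_j|)^{1-\lambda})$. By Steps 1 and 2, a subsequence converges in $C^1_{loc}$ to a positive $p$-harmonic function in an $\ell$-Lipschitz epigraph, vanishing continuously on the whole boundary. This contradicts the gradient estimate.

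The first inequality of (2.6) follows. The second is then Schauder's estimate in a ball of radius $c\,d(x)$. ∎

Fix the constants of Lemma 2.3. For any $a\ge0$ and $0<\varrho\le\infty$, a positive solution of $(E_a)$ in $D\cap B_\varrho$ is *admissible* if it satisfies (2.4)–(2.6) with $\varrho$ in place of $r_1$. It is *normalized* if $\bar u(1)=1$; then $a\le C$.

Admissibility is preserved by the scalings (2.2). If $u_j$ is normalized and admissible in $D_j\cap B_{\varrho_j}$ and $\varrho_j\to\infty$, then along a subsequence $D_j$ converges to an epigraph and $u_j$ converges in $C^1_{loc}$ to an admissible function in that whole epigraph.

### 2.3 Three barriers

Put
$$P_\delta=\{x\in D:\tfrac12\le|x|\le2,\ d\ge\delta\},\qquad Q_R=\{x\in D:R^{-1}<|x|<R,\ d>R^{-1}\}.$$
In this subsection $u$ is normalized and admissible, with coefficient $a$, and $g=|\nabla u|$. The first barrier is a cut-off which depends only on the value of $u$ wherever $\nabla u$ may vanish.

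**Lemma 2.4.** *For $\delta\in(0,1)$ there is $R=R(\delta)>2$ such that, if $\varrho\ge2R$, there is $\chi\in C^1_c(Q_R)$ with $0\le\chi\le1$, $\chi=1$ on $P_\delta$, and the following property. Let $F\in C^2$ satisfy $A^{-1}\le F'\le A$ and $|F''|\le A$ on $u(Q_{2R})$. For $0\le t\le t_*(\delta,A)$, the function $W=F(u)+t\chi$ is regular in $Q_{2R}$, has the same critical set as $u$, and satisfies*
$$|\nabla W-F'(u)\nabla u|\le Ctg,$$
$$\mathcal NW\ge aF'(u)g^{1+\lambda}+(p-1)F''(u)g^2-Ct\,(g^2+ag^{1+\lambda})$$
*outside that set, with $C=C(\delta,A)$.*

*Proof.* Let $\delta'=\frac12\min\{\delta,\delta_0\}$. Take a smooth $\theta:D\to[0,1]$, equal to $1$ where $d\ge\delta'|x|$ and to $0$ where $d\le\delta'|x|/2$, with $|D^i\theta|\le C|x|^{-i}$ for $i=1,2$. Take $\xi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $u(P_\delta)$. By (2.4) and (2.5), $\xi$ can be chosen depending only on $\delta$, and $\chi=\theta\,\xi(u)$ is compactly supported in some $Q_{R(\delta)}$.

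At points of $Q_{2R}$ with $d<\delta_0|x|$, we have $g\approx1$ and $|D^2u|\le C$. The estimates hold there because $\mathcal A$ is smooth away from the origin. Near any other point $W=(F+t\xi)(u)$, and we use (2.1). ∎

The second barrier carries inequalities from $P_\delta$ up to the boundary.

**Lemma 2.5.** *For $\eta\in(0,1)$ and $A\ge1$ there is $\delta\in(0,1)$ with the following property. Let $\varrho>2$, $0<t\le1$ and $0\le b\le a+At$. Let $v$ be a $b$-supersolution in $\Gamma=D\cap\{\frac12<|x|<2\}$, continuous in $\overline\Gamma$. If*
$$v\ge(1-t)u\ \text{ in }\Gamma\qquad\text{and}\qquad v\ge u\ \text{ on }P_\delta,$$
*then $v\ge(1-\eta t)u$ on $D\cap\partial B_1$.*

*Proof.* Fix a smooth radial function $\zeta\ge\eta$, equal to $\eta$ on $\partial B_1$ and to $2$ on $\partial B_{1/2}\cup\partial B_2$. Let $\gamma=(1-\lambda)/(2\Lambda)$ and
$$V=u\,(1-t\zeta+tu^\gamma).$$
For small $\delta$, (2.6) holds in $\Gamma_\delta=\Gamma\cap\{d<\delta\}$, and
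$$c\,d^{(1-\lambda)/2}\le u^\gamma\le\eta/2\qquad\text{in }\Gamma_\delta.$$
Hence $V\le v$ on $\partial\Gamma_\delta$. It suffices to prove that $V\le v$ in $\Gamma_\delta$.

Otherwise $V-v$ has a positive maximum at some point of $\Gamma_\delta$. There $V>0$, so that $P=1-t\zeta+t(1+\gamma)u^\gamma$ satisfies $\gamma tu^\gamma\le P\le1$. We have
$$\nabla V=P\nabla u-tu\nabla\zeta,\qquad \frac{|tu\nabla\zeta|}{Pg}\le \frac{Ctd}{P}\le Cd^{1/2}.$$
Thus $\nabla V\ne0$ and $|\mathcal A(\nabla V)-\mathcal A(\nabla u)|\le Ctd/P$. Moreover
$$D^2V=PD^2u+t\gamma(1+\gamma)u^{\gamma-1}\nabla u\otimes\nabla u+O(tu/d).$$
With (2.6) this yields
$$\mathcal NV\ge Pag^{1+\lambda}+c\,t\,u^{1+\gamma}d^{-2}-Ctu\,d^{-1}.$$
On the other hand, since $P\le1$ and $a,u\le C$,
$$b|\nabla V|^{1+\lambda}\le Pag^{1+\lambda}+Ctg^{1+\lambda}\le Pag^{1+\lambda}+Ctu\,d^{-1-\lambda}.$$
Therefore
$$\mathcal NV-b|\nabla V|^{1+\lambda}\ge tu\,d^{-2}\big(cd^{(1-\lambda)/2}-Cd^{1-\lambda}\big).$$
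This is positive if $\delta$ is small, a contradiction. ∎

**Corollary 2.6.** *Any two admissible functions $u,v$ in $D\cap B_\varrho$, with possibly different coefficients, satisfy $u(x)/v(x)\approx\bar u(|x|)/\bar v(|x|)$ for $|x|<\varrho/2$.*

*Proof.* Rescale so that $|x|=1$ and both functions are normalized. Take $\eta=\frac12$, $t=1$, and $A$ larger than both coefficients. By (2.4) and (2.5), $C_\delta v\ge u$ on $P_\delta$ for some $C_\delta\ge1$. Apply Lemma 2.5 to $C_\delta v$, then exchange $u$ and $v$. ∎

The third barrier measures the effect of absorption on one scale.

**Lemma 2.7.** *There are $R_0>2$ and $c>0$ with the following property. Let $\varrho\ge2R_0$ and $0\le b\le a$. Let $v\ge u$ be a $b$-supersolution in $D\cap\{R_0^{-1}<|x|<R_0\}$, continuous up to the boundary. Then*
$$v\ge\big(1+c(a-b)\big)u\qquad\text{on }D\cap\partial B_1 .$$

*Proof.* We may assume $b<a$. Let $A\ge1$ exceed twice the universal bound for $a$. Take $\delta$ from Lemma 2.5 with $\eta=\frac12$, and $R_0=R(\delta)$ and $\chi$ from Lemma 2.4.

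Since $g\le C$ in $Q_{2R_0}$, the function $W=u+t\chi$ satisfies $\mathcal NW\ge(a-Ct)|\nabla W|^{1+\lambda}$. Choose $t=c_1(a-b)$ with $c_1$ small. Lemma 2.1 with $\epsilon=0$ gives $v\ge W$ in $Q_{R_0}$. Hence $v\ge(1+\tau)u$ on $P_\delta$, with $\tau=c_2(a-b)\le1$.

Put $t'=\tau/(1+\tau)$. The function $v/(1+\tau)$ is a supersolution with coefficient $b(1+\tau)^\lambda\le a+At'$, and it dominates $(1-t')u$. Lemma 2.5 gives $v\ge(1+\tau/2)u$ on $\partial B_1$. ∎

## 3. Boundary singularities

### 3.1 The Martin function

The set $\mathcal S_0$ is nonempty. Indeed, take the $p$-harmonic functions with boundary values $(1-|x|/s)_+$, normalize them at a fixed interior point, and let $s\to0$. Harnack's inequality, the Carleson estimate and the boundary decay give a limit in $\mathcal S_0$.

Fix $K\in\mathcal S_0$. For $u\in\mathcal S_a$ put
$$M(r)=\sup_{\Omega\setminus B_r}\frac uK,\qquad k(u)=\lim_{r\to0}M(r)\in(0,\infty],\qquad\varepsilon(r)=a\,r^{1-\lambda}\bar u(r)^\lambda .$$
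For small $r$, Corollary 2.6 and the comparison principle give
$$M(r)=\sup_{\Omega\cap\partial B_r}u/K\approx\bar u(r)/\bar K(r).$$
The normalized function $u(r\,\cdot)/\bar u(r)$ has coefficient $\varepsilon(r)$. We apply Lemma 2.7 to it, with $b=0$ and with the rescaling of $M(r/R_0)K$ as supersolution. This gives
$$M(r/R_0)\ge\big(1+c\,\varepsilon(r)\big)M(r).\tag{3.1}$$

The next proof uses Theorem 5.1 of the Appendix, which depends only on Section 2.

**Proposition 3.1.** *For every $u\in\mathcal S_a$, $u(x)/K(x)\to k(u)$ as $x\to0$ in $\Omega$.*

*Proof.* If $k=k(u)=\infty$, this follows from Corollary 2.6. Let $k<\infty$. Then $\varepsilon(r)\to0$ by (3.1). Given $r_j\to0$, set
$$u_j=u(r_j\,\cdot)/\bar u(r_j),\qquad v_j=kK(r_j\,\cdot)/\bar u(r_j).$$
Then $u_j\le v_j$ and $\bar v_j(1)\approx1$. Along a subsequence, these functions converge to admissible $p$-harmonic functions $U\le V$ in a whole epigraph. By Theorem 5.1, either $U<V$ or $U\equiv V$.

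If $U<V$, take $\delta$ from Lemma 2.5 with $\eta=\frac12$ and $A=1$. For some $\tau>0$ and all large $j$, $v_j\ge(1+\tau)u_j$ on $P_\delta$. Lemma 2.5, applied to $v_j/(1+\tau)$, gives $v_j\ge(1+\tau/2)u_j$ on $\partial B_1$. This contradicts $M(r_j)\to k$.

So $U\equiv V$. For any $\eta,\delta\in(0,1)$ we then have $(1+\eta)u_j\ge v_j$ on $P_\delta$ for large $j$. Divide both functions by $\bar v_j(1)$ and apply Lemma 2.5 with their roles exchanged and $t=A=1$. We get $(1+\eta)u_j\ge(1-\eta)v_j$ on $\partial B_1$. Hence $u_j/v_j\to1$ uniformly on $\partial B_1$. Since the sequence $r_j$ was arbitrary, the proposition follows. ∎

*Proof of Theorem A.* Let $u\in\mathcal S_0$. If $k(u)=\infty$, the comparison principle gives $u\ge nK$ for every $n$, which is absurd. So $u/K\to k<\infty$. Comparison gives $(1-\eta)kK\le u\le(1+\eta)kK$ for every $\eta>0$, so $u=kK$. ∎

### 3.2 Removable boundary singularities

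**Proposition 3.2.** *If $u\in\mathcal S_1$, then $I(r)<\infty$ and*
$$M(r)^{-\lambda}\ge k(u)^{-\lambda}+cI(r)\qquad\text{for }r\le r_1/(2R_0).$$

*Proof.* Put $\kappa(r)=r^{1-\lambda}\bar K(r)^\lambda$, so that $I(r)=\int_0^r\kappa(s)\,ds/s$ and $\varepsilon(r)\approx M(r)^\lambda\kappa(r)$. Since $\varepsilon\le C$, (3.1) gives
$$M(r/R_0)^{-\lambda}\le\big(1-c\,\varepsilon(r)\big)M(r)^{-\lambda}\le M(r)^{-\lambda}-c\,\kappa(r).$$
Sum over the radii $rR_0^{-j}$, $j\ge0$. By (2.4), $\sum_j\kappa(rR_0^{-j})\approx I(r)$. ∎

### 3.3 Weakly singular solutions

Until the end of Section 3 we assume that $I(r_1)<\infty$. Let $\rho(t)=m_K^{-1}(t)$ for $t\ge m_K(r_1)$, and $\rho(t)=r_1$ for smaller $t$. Put
$$J(t)=\int_t^\infty\big(\rho(s)/s\big)^{1-\lambda}ds .$$
We have $|x|\le\rho(K(x))$ in $\Omega\cap B_{r_1}$. By (2.4) and $m_K\approx\bar K$, we also have $\rho(2t)\approx\rho(t)$ and $\rho(\bar K(r))\approx r$. Splitting the integrals into geometric intervals gives
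$$J(2t)\approx J(t)\ge c\,\rho(t)^{1-\lambda}t^\lambda,\qquad J(\bar K(r))\approx I(r).\tag{3.2}$$

For $0<k<\infty$ and a large constant $H$, define $f=f_k$ by
$$f(0)=0,\qquad f'(t)=\big(k^{-\lambda}+HJ(t)\big)^{-1/\lambda}.$$
Then $f(t)\le kt$, $f(t)/t\to k$ as $t\to\infty$, and
$$f''(t)=\frac H\lambda f'(t)^{1+\lambda}\big(\rho(t)/t\big)^{1-\lambda}.\tag{3.3}$$
The function $f(K)$ need not be a subsolution near the critical points of $K$. It is nevertheless a lower barrier.

**Lemma 3.3.** *There are $H$ and $r_2$, independent of $k$, with the following property. Let $v\in C(\overline\Omega\setminus\{0\})$ be a nonnegative $1$-supersolution in $\Omega$ with $v\ge kK$ near $0$. Then*
$$v\ge f(K)-f(m_K(r_2))\qquad\text{in }\Omega.$$

*Proof.* Let $R=R(\delta_0)$ and $r_2=r_1/(2R)$. If the conclusion fails, $f(K)-v$ attains its maximum at a point $x_0\in\Omega$ with $K(x_0)>m_K(r_2)$. Thus $r=|x_0|<r_2$.

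*Step 1: the case $d(x_0)<\delta_0r$.* By (2.6), $|\nabla K|\ge cK/\rho(K)$ at $x_0$. By (2.1) and (3.3),
$$\mathcal N(f(K))=\frac{(p-1)H}\lambda\Big(\frac{\rho(K)|\nabla K|}K\Big)^{1-\lambda}|\nabla f(K)|^{1+\lambda}>|\nabla f(K)|^{1+\lambda}$$
there, if $H$ is large. This contradicts the supersolution property.

*Step 2: the case $d(x_0)\ge\delta_0r$.* Put $t_0=\bar K(r)$ and
$$h=\frac{K(r\,\cdot)}{t_0},\qquad F(s)=\frac{f(t_0s)}{t_0f'(t_0)},\qquad\tilde v=\frac{v(r\,\cdot)}{t_0f'(t_0)} .$$
Then $\tilde v$ is an $a$-supersolution with $a=r^{1-\lambda}\big(t_0f'(t_0)\big)^\lambda$, and $F(h)-\tilde v$ is maximal at $x_0/r\in P_{\delta_0}$. By (3.2) and (3.3),
$$Ha\le C,\qquad F'\approx1\quad\text{and}\quad F''\approx Ha\ \text{ on }h(Q_{2R}),$$
with constants independent of $H$ and $k$.

Apply Lemma 2.4 to the $p$-harmonic function $h$, with $t=c_1Ha$. If $c_1$ is small, independently of $H$, then $W=F(h)+t\chi$ satisfies $\mathcal NW\ge0$ and $|\nabla W|\le L$ in $Q_{2R}$, with $L$ independent of $H$. For large $H$, Lemma 2.1 applies in $Q_R$ with $a_0=1$ and $\epsilon=aL^\lambda\le C/H$.

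Since $\chi(x_0/r)=1$ and $\chi=0$ on $\partial Q_R$, we obtain $c_1Ha\le C_0L^\lambda a$. This is false for large $H$. ∎

By convexity, $f(t)-f(m_K(r_2))\ge\frac t2f'(\frac t2)$ when $t\ge2m_K(r_2)$. Hence, by (3.2), every $v$ as in Lemma 3.3 satisfies
$$\bar v(r)\ge c\,\bar K(r)\big(k^{-\lambda}+I(r)\big)^{-1/\lambda}\qquad\text{for }r\le r_*,\tag{3.4}$$
with $c$ and $r_*$ independent of $k$.

**Theorem 3.4.** *For $0<k<\infty$ there is a unique $u_k\in\mathcal S_1$ with $k(u_k)=k$. It is increasing in $k$.*

*Proof.* Let $G_n\Subset\Omega$ be smooth domains increasing to $\Omega$. For $0\le\tau\le1$, any $C^1(\overline{G_n})$ solution of $(E_\tau)$ equal to $kK$ on $\partial G_n$ lies between $0$ and $kK$. Since $q<p$, these solutions are bounded in $C^{1,\alpha}(\overline{G_n})$ for some $\alpha>0$, by [L]. The Leray–Schauder theorem therefore gives such a solution $v_n$ for $\tau=1$.

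Extend $v_n$ by $kK$ outside $G_n$. A test function touching $v_n$ from below at a point of $\partial G_n$ also touches $kK$ from below. So $v_n$ is a $1$-supersolution in $\Omega$, and Lemma 3.3 gives
$$f(K)-f(m_K(r_2))\le v_n\le kK .$$
A subsequence converges in $C^1_{loc}(\Omega)$ to a solution $u_k$ with the same bounds. Thus $u_k\in\mathcal S_1$ and $k(u_k)=k$.

If $u,v\in\mathcal S_1$ and $k(u)\le k(v)<\infty$, then $u\le(1+\eta)v$ near $0$ by Proposition 3.1. By comparison this holds in $\Omega$, for every $\eta>0$. Uniqueness and monotonicity follow. ∎

**Corollary 3.5.** *Every $u\in\mathcal S_1$ satisfies (1.2) with $k=k(u)$.*

*Proof.* The upper bound is Proposition 3.2. For the lower bound, apply (3.4) with any $k'<k(u)$, let $k'\to k(u)$, and use Corollary 2.6. ∎

### 3.4 Strongly singular solutions

**Theorem 3.6.** *The limit $u_\infty=\lim_{k\to\infty}u_k$ is the only element $u$ of $\mathcal S_1$ with $k(u)=\infty$.*

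*Proof. Existence.* The functions $u_k$ are bounded by $C|x|^{-\beta_q}$ and decay uniformly at each point of $\partial\Omega\setminus\{0\}$. So their increasing limit belongs to $\mathcal S_1$, and $k(u_\infty)=\infty$.

*Uniqueness.* Let $u,v\in\mathcal S_1$ with $k(u)=k(v)=\infty$. By Corollary 3.5 and comparison, $S(r)=\sup_{\Omega\setminus B_r}u/v$ is bounded. Suppose that $u\le v$ fails. Then $S(r)\ge S_0>1$ for small $r$. By comparison, $S(r)$ is then the supremum of $u/v$ on $\Omega\cap\partial B_r$.

After the scaling that normalizes $u$ at radius $r$, the functions $u$ and $S(r/R_0)v$ have coefficients $\varepsilon(r)$ and $S(r/R_0)^{-\lambda}\varepsilon(r)$. Lemma 2.7 yields
$$S(r/R_0)\ge\big(1+c(1-S_0^{-\lambda})\,\varepsilon(r)\big)S(r).$$
By Corollary 3.5, $\varepsilon(r)\approx rI'(r)/I(r)$. Since $I(0)=0$,
$$\sum_j\varepsilon(rR_0^{-j})\approx\int_0^r\frac{I'(s)}{I(s)}\,ds=\infty .$$
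So $S$ is unbounded, a contradiction. Hence $u\le v$, and $u=v$ by symmetry. ∎

## 4. Classification of boundary singularities

### 4.1 Lipschitz domains

*Proof of Theorems B and C.* If $q\ge p$, then $I=\infty$ because $\bar K(s)\to\infty$. By Lemma 2.2, a singular solution would satisfy both $m_u(r)\ge cr^{-\alpha}$ and $m_u(r)\le Cr^{-\alpha/2}$ for small $r$. So there is none.

If $q<p$, Theorem B follows from Proposition 3.2 and Theorem 3.4. Theorem C follows from Proposition 3.1, Theorems 3.4 and 3.6, and Corollary 3.5. ∎

### 4.2 The Dini case

*Proof of Theorem D.* We may assume that $\vartheta$ is positive and bounded on $(0,\infty)$. Replace it by $2\int_0^\infty\vartheta(rs)(1+s)^{-2}ds$. This preserves the hypotheses and makes $\vartheta$ smooth, with $r|\vartheta'|+r^2|\vartheta''|\le C\vartheta$. Write $\beta=\beta_*$.

*Step 1: the behaviour of $K$.* The odd extension $\Psi$ of $\Psi_*$ is $p$-harmonic in $\mathbb R^N\setminus\{0\}$. By homogeneity and Hopf's lemma it has no critical point, so it is smooth. Put
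$$\Psi_\pm=\Psi\pm C_1\vartheta(|x|)|x|^{-\beta}.$$
For large $C_1$ and small $r_3$, we have $\Psi_+>0$ in $\overline D$ and $\Psi_-\le0$ on $\partial D$, when $0<|x|\le r_3$. In the same range,
$$\Psi_\pm\le2|x|^{-\beta},\qquad|\nabla\Psi_\pm|\approx|x|^{-\beta-1},\qquad|\mathcal N\Psi_\pm|\le C_2\vartheta(|x|)|x|^\beta|\nabla\Psi_\pm|^2 .$$
Where $\Psi_\pm=t>0$, we have $|x|\le s(t):=\min\{r_3,(2/t)^{1/\beta}\}$. By the Dini condition,
$$j(t)=\frac{C_2}{p-1}\,\vartheta(s(t))\,s(t)^\beta$$
is integrable on $(0,\infty)$. Define $f_\pm(0)=0$ and $f_\pm'(t)=\exp\big(\pm\int_t^\infty j\big)$. Then $f_-(t)\le t\le f_+(t)$ and $f_\pm(t)/t\to1$ as $t\to\infty$. By (2.1), $f_+(\Psi_+)$ is $p$-superharmonic and $f_-(\max\{\Psi_-,0\})$ is $p$-subharmonic.

Let $\Omega'\subset\Omega\cap B_{r_3}$ be a Lipschitz domain which coincides with $\Omega$ near $0$. For large $m$, the function
$$\underline V=\big(f_-(\max\{\Psi_-,0\})-m\big)_+$$
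vanishes on $\partial\Omega'\setminus\{0\}$. Solve the $p$-Laplace equation in $\Omega'\setminus\overline B_s$ with boundary values $\underline V$, and let $s\to0$. This gives $h\in\mathcal S_0(\Omega')$ with $\underline V\le h\le f_+(\Psi_+)$.

In the same way, for large $m'$ there is $h'\in\mathcal S_0(\Omega')$ with $(K-m')_+\le h'\le K$. By Theorem A, $h'$ is a multiple of $h$. So we can normalize $K$ in such a way that $|x|^\beta K(x)\to\psi_*(\sigma)$.

*Step 2: the criterion.* The integrand of $I$ is now comparable to $s^{\lambda(\beta_q-\beta_*)-1}$. Hence $I<\infty$ exactly when $q<q_*$. This proves (i), and (ii) for finite $k$. Moreover (1.2) gives $\bar u_\infty(r)\approx r^{-\beta_q}$.

*Step 3: the strong singularity.* Let $\mathcal U$ be the set of admissible solutions $U$ of $(E_1)$ in the whole of $\mathbb R^N_+$ for which $r^{\beta_q}\bar U(r)$ lies between two positive constants. Every cluster point of $r^{\beta_q}u_\infty(r\,\cdot)$, as $r\to0$, belongs to $\mathcal U$.

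If $U_1,U_2\in\mathcal U$, then $S=\sup U_1/U_2$ is finite by Corollary 2.6. If $S>1$, Lemma 2.7 at every scale gives $(1+c')U_1\le SU_2$ with a fixed $c'>0$, which is absurd. So $\mathcal U$ has exactly one element. Since $\mathcal U$ is invariant under $U\mapsto r^{\beta_q}U(r\,\cdot)$, this element has the form $|x|^{-\beta_q}\omega_*(x/|x|)$. ∎

*Remark.* For $p\le N$, $\omega_*$ is the unique profile found in [BGV2, Theorem B].

### 4.3 A critical singularity in a $C^1$ domain

*Proof of Theorem E.* Put $\beta=\beta_*$, $\vartheta(r)=1/\ln\ln(1/r)$ and $\Psi_0=\Psi_*-r_1^{-\beta}$, with $r_1$ small. For $x_N\ge0$ and $0<|x|<r_1$, we have $d(x)\ge c\,\vartheta(|x|)|x|$. Hence, by (2.5),
$$K(x)\ge c\,\vartheta(|x|)^\Lambda\bar K(|x|).\tag{4.1}$$
Let $S(r)=\max\{\Psi_0(x)/K(x):|x|=r,\ x_N\ge0\}$ and
$$v(x)=r^\beta S(r/2)K(rx)+(r/r_1)^\beta .$$
For small $r$, comparison gives $v\ge\Psi_*$ in $\{\frac12\le|x|\le2,\ x_N\ge0\}$. In the same set $v\ge c\,\vartheta(r)^\Lambda$, by (4.1) and because $S(r/2)\bar K(r/2)\ge cr^{-\beta}$.

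Choose a smooth domain $G$ in this half-annulus which contains $S^{N-1}_+$, and whose boundary contains a neighbourhood of the equator in $\{x_N=0\}$. Let $\mathcal L$ be the linearization of $\Delta_p$ at $\Psi_*$. It is uniformly elliptic in $\overline G$, with smooth coefficients.

Solve $\mathcal L\zeta=\eta$ in $G$, with smooth boundary values in $[0,1]$ which equal $1$ near the equator and $0$ where $x_N>0$. For a small constant $\eta>0$, we have $\zeta\ge c$ on $\overline{S^{N-1}_+}$. The function $\Psi_*+t\zeta$ is $p$-subharmonic for small $t>0$. For $t=c\,\vartheta(r)^\Lambda$ it lies below $v$ on $\partial G$, and hence in $G$.

Evaluating on the unit sphere, we obtain
$$S(r/2)\ge\big(1+c\,\vartheta(r)^\Lambda\big)S(r).$$
Therefore $S(2^{-n})\ge e^{\sqrt n}$ for large $n$. At a point where the maximum $S(r)$ is attained, (4.1) gives $r^\beta\bar K(r)\le C\vartheta(r)^{-\Lambda}/S(r)$. So, for $q=q_*$,
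$$I(r)=\int_0^r\big(s^\beta\bar K(s)\big)^\lambda\frac{ds}s\le C\sum_{n\ge2}(\ln n)^{\lambda\Lambda}e^{-\lambda\sqrt n}<\infty ,$$
and Theorem B applies. ∎

## 5. Appendix: Positive $p$-harmonic functions in a Lipschitz epigraph

The following strong comparison principle is global: its proof uses the decay of the functions at infinity.

**Theorem 5.1.** *Let $u\le v$ be admissible $p$-harmonic functions in the whole of $D$. Then either $u\equiv v$ or $u<v$ in $D$.*

*Proof. Step 1: decay at infinity.* We claim that
$$r^{N-p}\bar u(r)^{p-1}\to0\qquad\text{as }r\to\infty.\tag{5.1}$$
For $p\ge N$ this follows from (2.4). Let $p<N$ and $\beta_0=(N-p)/(p-1)$. Choose $\psi\in C^\infty(S^{N-1})$ whose spherical Laplacian equals $-1$ outside a small cap around $-e_N$; the cone over this cap does not meet $D$. Put
$$\Phi_s=|x|^{-\beta_0-s^2}\big(1+s\psi(x/|x|)\big).$$
Linearizing at the fundamental solution $\Phi_0$ gives
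$$\Delta_p\Phi_s=-s\beta_0^{p-2}+O(s^2)$$
on the unit sphere outside the cap. By homogeneity, $\Phi_s$ is positive and $p$-superharmonic in $D$ for small $s>0$. Since $u\to0$ at infinity, $u\le C\Phi_s$ in $D\setminus B_1$. This proves (5.1).

*Step 2: $D\setminus Z_u$ is connected.* If $N=2$, the set $Z_u$ is discrete [M]. Let $N\ge3$. The set $\{0<x_N-\varphi(x')<\delta_0|x'|\}$ is connected and, by (2.6), contains no critical point. Suppose that $U$ is a component of $D\setminus Z_u$ disjoint from this set. Then $d(x)\ge c|x|$ in $U$, and so $u(x)\approx\bar u(|x|)$ in $U$.

The field $X=|\nabla u|^{p-2}\nabla u$ is continuous and divergence free. It belongs to $W^{1,2}_{loc}(D)$ by [CM, Theorem 2.1], and it vanishes on $\partial U\cap D$. Approximating $\mathbf 1_UX$ by $\mathbf 1_U(1-\eta/|X|)_+X$, we see that $\mathbf 1_UX\in W^{1,2}_{loc}(D)$, with derivative $\mathbf 1_UDX$. Thus $\operatorname{div}(\mathbf 1_UX)=0$.

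For $\xi\in C_c^\infty(0,\infty)$, the field $\xi(u)\mathbf 1_UX$ has compact support in $D$, by (2.4). Therefore
$$\int_U\xi'(u)|\nabla u|^p\,dx=0 .$$
This means that the image under $u$ of the measure $\mathbf 1_U|\nabla u|^pdx$ is $\mu\,dt$ on $(0,\infty)$, for a constant $\mu>0$. Taking $t=\bar u(r)$ and using (2.4) and (2.5), we get
$$\mu t=\int_{U\cap\{t<u<2t\}}|\nabla u|^p\,dx\le Cr^{N-p}t^p .$$
This contradicts (5.1). So $D\setminus Z_u$ is connected, and likewise $D\setminus Z_v$.

*Step 3: noncritical points.* Suppose that $u=v$ at a point outside $Z_u$. The gradients agree there and do not vanish, so $v-u$ solves a linear uniformly elliptic equation nearby. By the strong maximum principle, $u=v$ near that point.

By Step 2, $u=v$ on $D\setminus Z_u$, and in the same way on $D\setminus Z_v$. Both gradients vanish on the rest of $D$. Hence $\nabla u\equiv\nabla v$ and $u\equiv v$. We may therefore assume that $u<v$ on $D\setminus Z_u$.

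*Step 4: critical points.* Let $x_0\in Z_u$. By scaling, assume that $|x_0|=1$ and $\bar u(1)=1$. Take $R$ and $\chi$ from Lemma 2.4 with $\delta=d(x_0)/2$, and put
$$W=u+t\chi,\qquad G=\{x\in Q_R:|\nabla u(x)|<s\}.$$
For each $s>0$, some $\tau$-neighbourhood of $G$ lies in $Q_{2R}\cap\{|\nabla u|<2s\}$. In that neighbourhood, for small $t$, we have $|\nabla W|\le L$ and
$$\mathcal NW\ge-Ct|\nabla u|^2\ge-C_1ts\,|\nabla W|,$$
where $L$ and $C_1$ are independent of $s$ and $t$. The constant $C_0$ of Lemma 2.1 does not depend on $\tau$, so we can fix $s$ with $C_0C_1s\le\frac12$.

At each point of $\partial G$, either $\chi=0$ or $|\nabla u|=s$. On the compact set $\overline{Q_R}\cap\{|\nabla u|=s\}$, the function $v-u$ has a positive lower bound by Step 3. Hence $W\le v$ on $\partial G$ for small $t>0$. Taking also $t\le\min\{1,\tau\}$, Lemma 2.1 with $\epsilon=C_1ts$ gives
$$u(x_0)+t-v(x_0)\le t/2 .$$
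Thus $u(x_0)<v(x_0)$. ∎
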